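\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\def\bbC{\mathbb C}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}

\begin{document}

\title[Convergence of the graphon Fourier transform]{A trace approach to the convergence of the graphon Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graphon Fourier transform splits a signal into its components in the eigenspaces of a graphon. Ghandehari, Janssen and Kalyaniwalla proved that this transform converges along every convergent sequence of graphon signals, whatever the multiplicities of the eigenvalues. We give a short and elementary proof of their theorem in full. One trace computation bounds the Hilbert--Schmidt distance between spectral projections directly in terms of the cut norm, and also shows that the ranks agree. The proof needs no perturbation theorem, no comparison of the cut norm with the operator norm, and no prior knowledge that the eigenvalues converge. It also gives an explicit rate with the best possible exponent.
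\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Data carried by the vertices of a network are often studied through the graph Fourier transform, that is, through their expansion in eigenvectors of the adjacency matrix. This expansion is tied to one particular graph. To transfer an analysis from one large network to a similar one, we need to know that the transform is stable. For dense graphs, the limit theory of Lov\'asz and Szegedy \cite{LS} gives a precise meaning to similarity, and stability becomes a question about the following objects.

\begin{definition}\label{def:signal}
Fix a standard probability space $(X,\nu)$. By a \emph{kernel} we mean a symmetric measurable function $w:X\times X\to[-1,1]$, and by a \emph{graphon} a nonnegative kernel. A \emph{graphon signal} $(w,f)$ consists of a graphon $w$ and a complex-valued function $f\in L^2(X)$.
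\end{definition}

Ruiz, Chamon and Ribeiro \cite[Theorem 1]{RCR} obtained convergence of Fourier transforms when the limit signal is bandlimited and the limit graphon has simple eigenvalues. Ghandehari, Janssen and Kalyaniwalla removed both assumptions by working with projections onto whole eigenspaces \cite[Theorem 3.7]{GJK}. Their result is restated below as Theorem~\ref{thm:main}, and our purpose is to simplify its proof.

The literature offers two main routes to the convergence of eigenspaces of graphons.
\begin{itemize}
\item[(i)] The proof in \cite{GJK} quotes the convergence of eigenvalues \cite[Theorem 11.54]{Lovasz} and Szegedy's theorem on spectral truncations \cite[Proposition 1.1]{Szegedy}, which rests on weak compactness. It then separates each eigenvalue from its negative by squaring, and returns from the operator norm to the Hilbert--Schmidt norm. Related statements in the operator norm appear in \cite{DGKR} and \cite[Lemma 3.3]{GM}.
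\item[(ii)] The perturbative route, taken in \cite{RCR}, has three inputs. Cut norm convergence implies operator norm convergence \cite[Lemma E.6]{Janson}. The ordered eigenvalues converge, for example by Weyl's inequality. Finally, the Davis--Kahan theorem \cite{DK} compares the eigenspaces. (The variant in \cite{YWS} incorporates the eigenvalue comparison into its proof.)
\end{itemize}
Both routes locate the eigenvalues of the approximating graphons by one argument, and compare the eigenspaces by another.

We use none of these results. Let $D$ be the difference of the projections onto the eigenvalues above a level $c>0$, for two kernels $w$ and $u$. Every eigenvector $e$ of either kernel satisfies
\[
\langle De,e\rangle=\pm\|De\|_2^2 ,
\]
with a sign determined by the side of $c$ on which its eigenvalue lies. Summing this identity over an eigenbasis bounds the difference of the ranks by $\|D\|_2^2$. Summing it with weights bounds $\|D\|_2^2$ by a multiple of the trace of $D$ against $w-u$. That trace involves only finitely many bounded eigenfunctions, so the cut norm controls it. This is Proposition~\ref{prop:key}, and the theorem follows from it in a few lines.

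The devices in this argument have precedents. The weighted sum is a version of the curvature lemma of Vu and Lei \cite[Lemma 4.2 and Corollary 4.1]{VL}, who used it for matrix projections of equal rank as an alternative to the theorems of Weyl and Davis--Kahan. The version with a fixed level is known in mathematical physics, where $c$ is the Fermi level; see for instance \cite{FLLS}. Testing the cut norm on bounded eigenfunctions is an idea we take from Szegedy \cite{Szegedy}. Our last step is a familiar use of Fatou's lemma, as in \cite{Novinger}. Our contribution is the observation that, when the level is fixed and the rank is left free, the trace inequality connects directly to the cut norm and also matches the eigenvalue indices.

Section~\ref{sec:background} lists the textbook facts that we assume. Section~\ref{sec:main} contains the whole proof, followed by some consequences.

\section{Notations and background}\label{sec:background}

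\subsection{Graph limit theory}
The \emph{cut norm} of a bounded measurable function $v:X\times X\to\bbR$ is
\[
\|v\|_\Box=\sup_{A,B}\left|\int_{A\times B}v\,d\nu\,d\nu\right|,
\]
where $A$ and $B$ range over the measurable subsets of $X$. Following \cite{GJK}, we say that $(w_n,f_n)$ converges \emph{in norm} to $(w,f)$ if $\|w_n-w\|_\Box\to0$ and $\|f_n-f\|_2\to0$.

\subsection{Traces}
Let $\{e_k\}$ be an orthonormal basis of $L^2(X)$. For an operator $S$ of finite rank, the trace and the Hilbert--Schmidt norm are given by
\[
\Tr S=\sum_k\langle Se_k,e_k\rangle,\qquad \|S\|_2^2=\sum_k\|Se_k\|_2^2 .
\]
Both sums converge absolutely and are independent of the basis. We have $\|Sf\|_2\le\|S\|_2\|f\|_2$, and the trace of a finite-rank orthogonal projection is its rank.

\subsection{Spectral decomposition of graphons}
For $v$ as above, put
\[
T_vf(x)=\int_Xv(x,y)f(y)\,d\nu(y).
\]
If $w$ is a kernel, then $T_w$ is a self-adjoint Hilbert--Schmidt operator. By the spectral theorem, $L^2(X)$ has an orthonormal basis of eigenvectors of $T_w$. These can be taken real-valued, since $w$ is real. The squares of the eigenvalues, counted with multiplicity, sum to $\int w^2\le1$. In particular, the nonzero eigenvalues are isolated and have finite multiplicity. We arrange them, with repetition, in two lists
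\begin{equation}\label{eq:order}
\lambda_1(w)\ge\lambda_2(w)\ge\dots>0,\qquad
\lambda_{-1}(w)\le\lambda_{-2}(w)\le\dots<0,
\end{equation}
each of which may be finite or empty. Let $I_w\subseteq\bbZ\setminus\{0\}$ be the set of indices that occur, and put $\lambda_i(w)=0$ for the other nonzero integers $i$.

\section{Graphon signal processing}\label{sec:main}

The convergence theorem selects eigenvectors by their position in the lists \eqref{eq:order}. Our proof selects them by the size of the eigenvalue. We need notation for both kinds of projection.

\begin{notation}\label{not:proj}
For each kernel $w$, fix any orthonormal family $\{\phi_i^w\}_{i\in I_w}$ with $T_w\phi_i^w=\lambda_i(w)\phi_i^w$. For $I\subseteq\bbZ\setminus\{0\}$, let $P_I^w$ be the orthogonal projection onto the closed span of $\{\phi_i^w:i\in I\cap I_w\}$. Let $P_0^w$ be the orthogonal projection onto $\ker T_w$.

For $c>0$, let $r_c(w)$ be the number of indices $i$ with $\lambda_i(w)>c$, and put
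\[
Q_c^w=P^w_{\{1,\dots,r_c(w)\}}.
\]
The range of $Q_c^w$ is the sum of the eigenspaces with eigenvalue greater than $c$, so $Q_c^w$ does not depend on the choice of eigenvectors.
\end{notation}

\begin{definition}[{\cite[Definition 3.4]{GJK}}]\label{def:FT}
Given a graphon $w$, let $\Sigma$ be the set of distinct nonzero eigenvalues of $T_w$. For $\mu\in\Sigma$, let $I_\mu=\{i:\lambda_i(w)=\mu\}$. The \emph{graphon Fourier transform} of $(w,f)$ consists of the vectors $\widehat f(\mu)=P^w_{I_\mu}f$ for $\mu\in\Sigma$, together with $\widehat f(0)=P_0^wf$.
\end{definition}

When several graphons are present, $\Sigma$ and $I_\mu$ always refer to $w$. We begin with the only step that uses the definition of the cut norm.

\begin{lemma}\label{lem:cut}
Let $w$ be a kernel, let $c>0$, and let $v:X\times X\to\bbR$ be bounded and measurable. Then $|\Tr(T_vQ_c^w)|\le4c^{-4}\|v\|_\Box$.
\end{lemma}

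\begin{proof}
A measurable function $g:X\to[0,1]$ is an average of indicator functions, namely $g=\int_0^1\mathbf 1_{\{g>t\}}\,dt$. Hence $|\langle T_vg,h\rangle|\le\|v\|_\Box$ for any two such functions $g,h$. Splitting a bounded real function $\phi$ into its positive and negative parts, we get
\[
|\langle T_v\phi,\phi\rangle|\le4\|\phi\|_\infty^2\|v\|_\Box .
\]
Computed in a real orthonormal eigenbasis of $T_w$, the trace of $T_vQ_c^w$ is the sum of $\langle T_v\phi,\phi\rangle$ over the basis vectors $\phi$ with eigenvalue $\lambda>c$. There are at most $c^{-2}$ of these, because the squared eigenvalues sum to at most $1$. Each has $\|\phi\|_\infty\le c^{-1}$, because $|\lambda\phi|=|T_w\phi|\le\|\phi\|_1\le1$ almost everywhere.
\end{proof}

The next proposition assumes nothing about the spectrum of $T_u$.

\begin{proposition}\label{prop:key}
Let $w$ and $u$ be kernels and let $c,\delta>0$. Suppose that $T_w$ has no eigenvalue in $(c-\delta,c+\delta)$. Then
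\[
|r_c(w)-r_c(u)|\;\le\;\|Q_c^w-Q_c^u\|_2^2\;\le\;\frac{8}{\delta c^4}\,\|w-u\|_\Box .
\]
\end{proposition}

\begin{proof}
The operator $D=Q_c^w-Q_c^u$ has finite rank. Let $\{e_k\}$ be an orthonormal basis of $L^2(X)$ with $T_we_k=\theta_ke_k$. If $\theta_k>c$, then $De_k=(1-Q_c^u)e_k$. Otherwise $De_k=-Q_c^ue_k$. Since $Q_c^u$ and $1-Q_c^u$ are orthogonal projections,
\begin{equation}\label{eq:sign}
\langle De_k,e_k\rangle=
\begin{cases}
\phantom{-}\|De_k\|_2^2&\text{if }\theta_k>c,\\
-\|De_k\|_2^2&\text{if }\theta_k\le c.
\end{cases}
\end{equation}
Summing over $k$ gives $|\Tr D|\le\|D\|_2^2$, which is the first inequality.

Multiplying \eqref{eq:sign} by $\theta_k-c$ before summing gives
\begin{equation}\label{eq:weighted}
\Tr\big((T_w-c)D\big)=\sum_k|\theta_k-c|\,\|De_k\|_2^2\;\ge\;\delta\|D\|_2^2 .
\end{equation}
The equality in \eqref{eq:weighted} does not use the assumption on the spectrum. We may therefore exchange $w$ and $u$ in it, which replaces $D$ by $-D$ and shows that $-\Tr\big((T_u-c)D\big)\ge0$. When this is added to \eqref{eq:weighted}, the terms $c\Tr D$ cancel, leaving
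\[
\delta\|D\|_2^2\le\Tr(T_{w-u}D)=\Tr(T_{w-u}Q_c^w)-\Tr(T_{w-u}Q_c^u).
\]
Now apply Lemma~\ref{lem:cut} to each of the last two traces.
\end{proof}

We can now prove the convergence theorem.

\begin{theorem}[{\cite[Theorem 3.7]{GJK}}]\label{thm:main}
Suppose that the graphon signals $(w_n,f_n)$ on $X$ converge in norm to the graphon signal $(w,f)$. Then, for each $\mu\in\Sigma$,
\begin{equation}\label{eq:HS}
\|P^{w_n}_{I_\mu}-P^w_{I_\mu}\|_2\to0
\end{equation}
in the Hilbert--Schmidt norm, and
\begin{equation}\label{eq:each}
P^{w_n}_{I_\mu}f_n\to P^w_{I_\mu}f\quad\text{in }L^2(X).
\end{equation}
If in addition $P_0^wf=0$, then
\begin{equation}\label{eq:all}
\sum_{\mu\in\Sigma}\|P^{w_n}_{I_\mu}f_n-P^w_{I_\mu}f\|_2^2\to0 .
\end{equation}
\end{theorem}

\begin{proof}
We prove \eqref{eq:HS} for arbitrary kernels. Negating a kernel exchanges the two lists in \eqref{eq:order}, so we may assume that $\mu>0$. Choose $0<a<\mu<b$ such that $\mu$ is the only eigenvalue of $T_w$ in $[a,b]$. Then
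\[
I_\mu=\{r_b(w)+1,\dots,r_a(w)\},\qquad P^w_{I_\mu}=Q_a^w-Q_b^w .
\]
For $c\in\{a,b\}$, Proposition~\ref{prop:key} shows that $\|Q_c^{w_n}-Q_c^w\|_2\to0$, and that the integers $r_c(w_n)$ and $r_c(w)$ are equal for large $n$. For such $n$ we have $P^{w_n}_{I_\mu}=Q_a^{w_n}-Q_b^{w_n}$, and \eqref{eq:HS} follows. So does \eqref{eq:each}, since
\[
\|P^{w_n}_{I_\mu}f_n-P^w_{I_\mu}f\|_2\le\|f_n-f\|_2+\|P^{w_n}_{I_\mu}-P^w_{I_\mu}\|_2\|f\|_2 .
\]

Now suppose that $P_0^wf=0$, and write $x_{n,\mu}=P^{w_n}_{I_\mu}f_n$ and $x_\mu=P^w_{I_\mu}f$. Then $\sum_\mu\|x_\mu\|_2^2=\|f\|_2^2$. The sets $I_\mu$ are disjoint, so $\sum_\mu\|x_{n,\mu}\|_2^2\le\|f_n\|_2^2$ by Bessel's inequality. The parallelogram law gives
\[
\sum_\mu\|x_{n,\mu}-x_\mu\|_2^2\le2\|f_n\|_2^2+2\|f\|_2^2-\sum_\mu\|x_{n,\mu}+x_\mu\|_2^2 .
\]
By \eqref{eq:each} and Fatou's lemma, the last sum has lower limit at least $\sum_\mu\|2x_\mu\|_2^2=4\|f\|_2^2$. Since $\|f_n\|_2\to\|f\|_2$, this proves \eqref{eq:all}.
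\end{proof}

\begin{remark}[Conventions]
For a given $n$, some indices in $I_\mu$ may be missing from $I_{w_n}$, and Notation~\ref{not:proj} omits them. One could instead assign orthonormal null vectors of $T_{w_n}$ to these indices. The proof is unchanged: Bessel's inequality still applies, and for each fixed $\mu$ no index is missing once $n$ is large.
\end{remark}

The statement for graphs follows as in \cite{GJK}. Let $X$ be atom-free, and let $G$ be a graph on $\{1,\dots,N\}$ with adjacency matrix $A$. Partition $X$ into sets $X_1,\dots,X_N$ of measure $1/N$, and let $w_G$ equal $A_{kl}$ on $X_k\times X_l$. For $g\in\bbC^N$, let $g^X$ equal $\sqrt N\,g(k)$ on $X_k$.

\begin{corollary}[{\cite[Corollary 3.9]{GJK}}]\label{cor:graphs}
Let $g_n$ be a signal on a graph $G_n$, and suppose that $(w_{G_n},g_n^X)$ converges in norm to $(w,f)$. Let $\{\phi_i^n\}$ be orthonormal eigenvectors for the nonzero adjacency eigenvalues of $G_n$, indexed as in \eqref{eq:order}, and put $\phi_i^n=0$ for unused indices. Then, for each $\mu\in\Sigma$,
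\[
\Big\|\sum_{i\in I_\mu}\langle g_n,\phi_i^n\rangle(\phi_i^n)^X-\widehat f(\mu)\Big\|_2^2\to0 .
\]
If $P_0^wf=0$, then the sum of these quantities over $\mu\in\Sigma$ also tends to $0$.
\end{corollary}

\begin{proof}
The map $J:g\mapsto g^X$ is an isometry, and $T_{w_G}=N^{-1}JAJ^*$. We may thus take $\phi_i^{w_{G_n}}=(\phi_i^n)^X$. The sum over $I_\mu$ is then $P^{w_{G_n}}_{I_\mu}g_n^X$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Interpretation of Proposition~\ref{prop:key} and its applications}
The proof of \eqref{eq:HS} is quantitative, and keeping track of the constants gives the following bound.

\begin{corollary}\label{cor:rate}
Let $w$ and $u$ be graphons, let $\mu\in\Sigma$, and let $\gamma$ be the distance from $\mu$ to $(\Sigma\cup\{0\})\setminus\{\mu\}$. If $\|w-u\|_\Box<\gamma\mu^4/256$, then
\[
\|P^u_{I_\mu}-P^w_{I_\mu}\|_2\le\frac{20}{\mu^2\sqrt\gamma}\,\|w-u\|_\Box^{1/2}.
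\]
\end{corollary}

\begin{proof}
As before, we allow kernels and assume that $\mu>0$. Put
\[
\eta=\frac{\|w-u\|_\Box}{\gamma\mu^4},\qquad \delta=\frac\gamma2,\qquad a=\mu-\delta\ge\frac\mu2,\qquad b=\mu+\delta\ge\mu .
\]
The upper bound in Proposition~\ref{prop:key} is at most $256\eta$ for $c=a$, and at most $16\eta$ for $c=b$. Both numbers are less than $1$, so the ranks agree at both levels and $P^u_{I_\mu}=Q_a^u-Q_b^u$. Hence $\|P^u_{I_\mu}-P^w_{I_\mu}\|_2\le16\sqrt\eta+4\sqrt\eta$.
\end{proof}

We have not optimized the dependence on $\mu$ and $\gamma$. The exponent $1/2$, which the perturbative route also yields, cannot be increased.

\begin{example}[A clique with isolated vertices]
Let $X=[0,1]$ and $w\equiv1$, so that $\Sigma=\{1\}$ and $I_1=\{1\}$. For $0<t<1$, let $u$ be the indicator function of $[t,1]^2$. The leading unit eigenvectors of $T_w$ and $T_u$ are $\phi\equiv1$ and $\psi=(1-t)^{-1/2}\mathbf 1_{[t,1]}$. Therefore
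\[
\|P^u_{I_1}-P^w_{I_1}\|_2^2=2-2\langle\phi,\psi\rangle^2=2t\;\ge\;2t-t^2=\|w-u\|_\Box .
\]
\end{example}

Finally, the convergence of eigenvalues, which the earlier proofs take as an input, is here a consequence.

\begin{corollary}[{cf.\ \cite[Theorem 11.54]{Lovasz}}]
If $w_n$ and $w$ are kernels with $\|w_n-w\|_\Box\to0$, then $\lambda_i(w_n)\to\lambda_i(w)$ for every $i\neq0$.
\end{corollary}

\begin{proof}
After negating the kernels if necessary, we have $i>0$. For any kernel $u$ and any $c>0$, the conditions $\lambda_i(u)>c$ and $r_c(u)\ge i$ are equivalent. If $c$ is not an eigenvalue of $T_w$, Proposition~\ref{prop:key} therefore shows that, for large $n$, we have $\lambda_i(w_n)>c$ exactly when $\lambda_i(w)>c$. Such levels $c$ are dense in $(0,\infty)$, and the claim follows.
\end{proof}

\end{document}
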